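\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

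\begin{document}

\title[Stability of the Blachman--Stam inequality]{Stability of the Blachman--Stam inequality without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dimension-free stability estimate for the Blachman--Stam inequality, valid for all random vectors with finite Fisher information. The deficit is comparable to a distance from mixtures of separated Gaussians, measured by the score, the relative entropy, and the Wasserstein metric. We also determine the sharp separation of the centers and, under a second moment bound, the sharp total variation distance to a single Gaussian.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a random vector in $\R^n$ whose density $f$ satisfies $\sqrt f\in W^{1,2}(\R^n)$. Its score, Fisher information matrix, and Fisher information are
\[
\rho_X=\frac{\nabla f}{f},\qquad \J(X)=\E[\rho_X(X)\otimes\rho_X(X)],\qquad \I(X)=\tr\J(X).
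\]
Throughout, $X$ and $Y$ are independent vectors of this kind, $\lambda\in(0,1)$, and $Z=\sqrt\lambda X+\sqrt{1-\lambda}\,Y$. The Blachman--Stam inequality asserts that
\begin{equation}\label{eq:stam}
\delta_\lambda(X,Y)=\lambda\I(X)+(1-\lambda)\I(Y)-\I(Z)\ge0,
\end{equation}
and we call $\delta_\lambda$ the deficit. It has been proved by conditioning the score \cite{Stam,Blachman}, by superadditivity \cite{Carlen}, and by data processing \cite{Zamir}. Its integral along the Ornstein--Uhlenbeck flow is the entropy power inequality. Equality holds exactly when $X$ and $Y$ are Gaussian with the same covariance \cite{Carlen}.

The stability problem is to describe the pairs with small deficit. Since $\delta_\lambda$ is not invariant under dilations, a scale must be fixed. We call $(X,Y)$ \emph{normalized} if
\[
\J(X)+\J(Y)=2\,\Id.
\]
This is no restriction: if $J=\frac12(\J(X)+\J(Y))$, then $(J^{1/2}X,J^{1/2}Y)$ is normalized and its deficit is at most $\|J^{-1}\|_{\mathrm{op}}\,\delta_\lambda(X,Y)$.

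Lower bounds on the deficit are the basis of information-theoretic proofs of the central limit theorem. Brown \cite{Brown} and Carlen and Soffer \cite{CS} worked with laws regularized by a Gaussian. On the line, Johnson and Barron \cite{JB} and Ball, Barthe, and Naor \cite{BBN} bounded the relative Fisher information by a multiple of the deficit when $X$ has a spectral gap. Bizeul \cite{Bizeul}, extending \cite{BN}, obtained a quantitative form of \eqref{eq:stam} for log-concave vectors. Courtade \cite{Courtade} treated radially symmetric vectors. Johnson \cite{Johnson} weakened the spectral gap to an eigenvalue condition, which still forces all moments to be finite.

Some hypothesis is unavoidable as long as $X$ is compared with a single Gaussian. Call a set \emph{$R$-separated} if its points are at least $R$ apart. Let $X=A+N$ and $Y=B+N'$, where $A,B$ are bounded, $N,N'$ are standard Gaussian, and all four are independent. If $\sqrt\lambda A+\sqrt{1-\lambda}\,B$ takes values in an $R$-separated set, then
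\begin{equation}\label{eq:example}
\delta_\lambda(X,Y)\le4\,\E\big[|N|^2\,1_{\{|N|\ge R/2\}}\big],
\end{equation}
no matter how many values $A$ and $B$ take. Mixtures also rule out Wasserstein stability for the entropy power inequality \cite{CFP}, although $L^1$--stability holds in that case \cite{EGK}. For the logarithmic Sobolev inequality, Eldan, Lehec, and Shenfeld \cite{ELS} proposed comparing with mixtures, and they bounded the deficit below by a multiple of $W_2^3/\sqrt n$. For \eqref{eq:stam}, to our knowledge, the pairs with small deficit have not been identified, even on the line.

We show that the mechanism behind \eqref{eq:example} is the only one. Let $\gamma_s$ be the Gaussian measure with mean $s$ and identity covariance; its score is $s-x$. A Borel map $a:\R^n\to\R^n$ is called $R$-separated if its range is. For such a map, and with $\mu$ the law of $X$, set
\begin{gather*}
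\mu_a=\sum_s\P(a(X)=s)\,\gamma_s,\\
\cE(X,a)=\E|\rho_X(X)+X-a(X)|^2+\Ent(\mu|\mu_a)+W_2^2(\mu,\mu_a).
\end{gather*}
The map $a$ assigns a component of the mixture $\mu_a$ to each point, and the first term compares the score of $X$ with the score of that component. The other two terms are the relative entropy and the squared Wasserstein distance. The letter $C$ always denotes an absolute constant; in particular it does not depend on $n$ or $\lambda$.

\begin{theorem}\label{thm:main}
Let $(X,Y)$ be normalized and let $\delta_\lambda(X,Y)\le\lambda(1-\lambda)\ep$, where $\ep>0$. Then there are $1$-separated maps $a,b,c$ such that
\begin{equation}\label{eq:main}
\cE(X,a)+\cE(Y,b)+\E\big|\sqrt\lambda\,a(X)+\sqrt{1-\lambda}\,b(Y)-c(Z)\big|^2\le C\ep.
\end{equation}
\end{theorem}

No moment, positivity, or convexity assumption is made. The linear rate and the factor $\lambda(1-\lambda)$ are both optimal (Proposition \ref{prop:linear}). The last term in \eqref{eq:main} says that the weighted sum of the two centers lies near a separated set and can be read off from $Z$. With this term included, the estimate can be reversed.

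\begin{corollary}\label{cor:two}
For a normalized pair, let $\cD_\lambda(X,Y)$ be the infimum of the left side of \eqref{eq:main} over all $1$-separated maps $a,b,c$. Then
\[
C^{-1}\lambda(1-\lambda)\,\cD_\lambda(X,Y)\le\delta_\lambda(X,Y)\le2\,\cD_\lambda(X,Y).
\]
\end{corollary}

When the deficit is small, the centers can be taken much farther apart.

\begin{theorem}\label{thm:sep}
Under the hypotheses of Theorem \ref{thm:main}, for every $R\ge1$ there is an $R$-separated map $a$ such that
\[
\cE(X,a)\le C\lambda^{-1}R^3e^{\lambda R^2/8}\,\ep.
\]
\end{theorem}

The same holds for $Y$ with $1-\lambda$ in place of $\lambda$. The exponent $\lambda/8$ cannot be lowered (Proposition \ref{prop:sep}); we do not claim that the factor $\lambda^{-1}R^3$ is optimal. Thus $\sqrt{8\lambda^{-1}\log(1/\ep)}$ is, to leading order, the largest separation that can be guaranteed.

A second moment bound leaves room for only one heavy component. For $M>0$, consider the normalized pairs such that
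\begin{equation}\label{eq:moment}
\E|X|^2<\infty,\qquad\tr\Cov(X)+\I(X)-2n\le M.
\end{equation}
If $X$ and $Y$ have the same law, this means $\tr\Cov(X)\le n+M$. Let $\omega(\ep)$ be the supremum of $\inf_s\dtv(\mu,\gamma_s)$ over those pairs in this class for which $\delta_\lambda(X,Y)\le\lambda(1-\lambda)\ep$.

\begin{theorem}\label{thm:moment}
For all $M>0$ and $\lambda\in(0,1)$,
\[
\lim_{\ep\to0}\ \omega(\ep)\log\frac1\ep=\frac{\lambda M}{8}.
\]
This holds in each dimension, and also if the supremum defining $\omega$ is taken over all dimensions.
\end{theorem}

In the same class there is no stability in $W_2$ with respect to the measures $\gamma_s$ (Proposition \ref{prop:moment}).

The argument also applies to Costa's theorem \cite{Costa} that the entropy power $\mathcal N(t)$ is concave along the heat flow. At a time when the evolving vector $X$ has density $f$ and $\I(X)=n$, Villani's computation \cite{Villani} gives $-n\mathcal N''/\mathcal N=\E\|\nabla^2\log f(X)+\Id\|^2$, with the Hilbert--Schmidt norm.

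\begin{theorem}\label{thm:costa}
Suppose that $X$ has a positive density $f\in C^2(\R^n)$, that $\I(X)<\infty$, and that $\E\|\nabla^2\log f(X)+\Id\|^2\le\ep$, where $\ep>0$. Then for every $R\ge1$ there is an $R$-separated map $a$ with $\cE(X,a)\le CR^3e^{R^2/8}\ep$.
\end{theorem}

The proofs start from two consequences of a small deficit: $x+\rho_X(x)$ is close to a vector field $F$, and $\nabla F$ is small. On the line this step is due to Johnson and Barron \cite[Proposition 2.1]{JB}. Indrei and Kim \cite{IK} use the corresponding two estimates for the logarithmic Sobolev deficit, with a field built from the Brenier map. In both papers a Poincar\'e inequality then shows that the field is nearly constant.

We have no such inequality, and $F$ need not be nearly constant. Instead we compare $X$ with $F(X)+N$, by an interpolation similar to the one used for Stein kernels in \cite{LNP}. The comparison shows that $F(X)$ can be recovered from $F(X)+N$. Two nearby points cannot both be recovered from a noisy observation, and this forces $F(X)$ to concentrate near a separated set. Table \ref{table} places the results next to the earlier ones.

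\begin{table}[t]
\small
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Comparison & Hypothesis & Stability & Reference\\ \hline\hline
Gaussian, Fisher information & $n=1$, spectral gap & linear & \cite{JB,BBN}\\ \hline
Gaussian, Fisher information & log-concave & linear & \cite{Bizeul}\\ \hline
$\gamma_s$, total variation & none & fails & Proposition \ref{prop:sep}\\ \hline
$\gamma_s$, $W_2$ & \eqref{eq:moment} & fails & Proposition \ref{prop:moment}\\ \hline
$\gamma_s$, total variation & \eqref{eq:moment} & logarithmic & Theorem \ref{thm:moment}\\ \hline
separated mixtures, $\cE$ & none & linear & Theorem \ref{thm:main}\\ \hline
\end{tabular}
\end{center}
\caption{Stability and instability for the Blachman--Stam inequality.}
\label{table}
\end{table}

\section{Preliminaries}

The vectors $N$ and $N'$ are standard Gaussian, independent of each other and of everything else. We write $\Phi$ for the standard normal distribution function, $\|\cdot\|$ for the Hilbert--Schmidt norm, and $\|\xi\|_2$ for the $L^2(\P)$ norm of a random scalar, vector, or matrix. Jacobians are indexed by $(\nabla F)_{ij}=\partial_jF_i$.

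\subsection{Entropy and the Wasserstein distance}
The relative entropy is $\Ent(\mu|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. For every $\varphi\in L^1(\mu)$,
\begin{equation}\label{eq:DV}
\int\varphi\,d\mu-\log\int e^\varphi\,d\nu\le\Ent(\mu|\nu),
\end{equation}
and $\Ent(\mu|\nu)$ is the supremum of the left side over $\varphi\in C_c^\infty(\R^n)$. With $\dtv(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$, Pinsker's inequality reads $2\dtv^2(\mu,\nu)\le\Ent(\mu|\nu)$.

We define $W_2(\mu,\nu)\in[0,\infty]$ as the infimum of $\|U-V\|_2$ over all couplings $(U,V)$ of $\mu$ and $\nu$. No moments are needed for this definition or for the triangle inequality. Suppose that $(\mu_\alpha)_{\alpha\in[0,1]}$ is a weakly continuous curve of probability measures which solves $\partial_\alpha\mu_\alpha+\operatorname{div}(v_\alpha\mu_\alpha)=0$ in the sense of distributions, for a Borel field $v$. The superposition principle \cite[Theorem 8.2.1]{AGS} gives
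\begin{equation}\label{eq:BB}
W_2^2(\mu_0,\mu_1)\le\int_0^1\!\!\int|v_\alpha|^2\,d\mu_\alpha\,d\alpha.
\end{equation}

\subsection{The score}
Since $f\in W^{1,1}(\R^n)$, every bounded $C^1$ function $h$ with bounded gradient satisfies
\begin{equation}\label{eq:ibp}
\E[h(X)\rho_X(X)]=-\E\nabla h(X).
\end{equation}
In particular $\E\rho_X(X)=0$. The matrix $\J(X)$ is positive definite, because a density cannot be constant along a direction. For a square integrable random vector $\xi$, the Cauchy--Schwarz inequality applied to each row gives
\begin{equation}\label{eq:bessel}
\big\|\E[\xi\otimes\rho_X(X)]\big\|^2\le\|\J(X)\|_{\mathrm{op}}\,\E|\xi|^2.
\end{equation}
By \eqref{eq:ibp}, $\rho_Z(Z)$ is the conditional expectation of $\sqrt\lambda\rho_X(X)+\sqrt{1-\lambda}\rho_Y(Y)$ given $Z$. Hence, for every Borel field $\tau$,
\begin{equation}\label{eq:proj}
\E\big|\sqrt\lambda\rho_X(X)+\sqrt{1-\lambda}\rho_Y(Y)-\tau(Z)\big|^2=\delta_\lambda(X,Y)+\E|\rho_Z(Z)-\tau(Z)|^2.
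\end{equation}
The same projection shows that $\lambda\J(X)+(1-\lambda)\J(Y)-\J(Z)$ is positive semidefinite. This justifies the remark on normalization in the introduction.

If $A$ is bounded, the score of $A+N$ is $-\E[N|A+N]$, and therefore
\begin{equation}\label{eq:mmse}
\I(A+N)=n-\E\big|A-\E[A|A+N]\big|^2.
\end{equation}
To obtain \eqref{eq:example}, use $\I(X),\I(Y)\le n$ and apply \eqref{eq:mmse} to $Z$, replacing the conditional expectation by the nearest point of the separated set.

\subsection{The two-point inequality}
For a Borel map $L:\R^n\to\R^n$, let
\[
m_L(u)=\E\min\{1,|u-L(u+N)|^2\}
\]
be the truncated error made by $L$ in estimating $u$ from $u+N$. We use the following form of Le Cam's two-point bound (cf.\ \cite[Chapter 2]{Tsybakov}). Set
\[
\Lambda(t,R)=4t^{-1}R^3e^{tR^2/8}.
\]

\begin{lemma}\label{lem:lecam}
Let $t\in(0,1]$, $R\ge1$, and $u,v,w\in\R^n$ with $|u-v|<R$. Then
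\[
|u-v|^2\le\Lambda(t,R)\big(m_L(\sqrt t\,u+w)+m_L(\sqrt t\,v+w)\big).
\]
\end{lemma}

\begin{proof}
Let $u',v'$ be the two arguments of $m_L$ and let $d=|u'-v'|=\sqrt t\,|u-v|$. For every $z\in\R^n$,
\[
\min\{1,|u'-z|^2\}+\min\{1,|v'-z|^2\}\ge\min\Big\{1,\frac{d^2}2\Big\}\ge\frac{d^2}{2R^2}.
\]
The minimum of the densities of $\gamma_{u'}$ and $\gamma_{v'}$ has integral $2\Phi(-d/2)$. Hence
\[
m_L(u')+m_L(v')\ge tR^{-2}\,\Phi(-\sqrt t\,R/2)\,|u-v|^2.
\]
It remains to use $\Phi(-s)\ge(2\pi)^{-1/2}(1+s)^{-1}e^{-s^2/2}$ for $s\ge0$, together with $1+\sqrt t\,R/2\le3R/2$.
\end{proof}

\section{Proofs of the Main Results}

We call $F\in C^1(\R^n;\R^n)$ \emph{admissible} if $F(x)-x$ and $\nabla F$ are bounded. An admissible field has \emph{error $\eta$ for $X$} if
\[
\E|\rho_X(X)+X-F(X)|^2+\E\|\nabla F(X)\|^2\le\eta.
\]
The first lemma is a vector version of \cite[Proposition 2.1]{JB}.

\begin{lemma}\label{lem:fields}
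Under the hypotheses of Theorem \ref{thm:main}, there are admissible fields $F,G,L$ such that $F$ has error $4\ep$ for $X$, $G$ has error $4\ep$ for $Y$, and
\begin{equation}\label{eq:additive}
\E\big|\sqrt\lambda F(X)+\sqrt{1-\lambda}\,G(Y)-L(Z)\big|^2\le\ep/2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:proj} and density, there is $\tau\in C_c^\infty(\R^n;\R^n)$ such that
\[
e=\sqrt\lambda\rho_X(X)+\sqrt{1-\lambda}\rho_Y(Y)-\tau(Z)\quad\text{satisfies}\quad\E|e|^2\le2\lambda(1-\lambda)\ep.
\]
Define $L(z)=z+\tau(z)$ and
\begin{align*}
F(x)&=x+\lambda^{-1/2}\,\E\,\tau(\sqrt\lambda\,x+\sqrt{1-\lambda}\,Y),\\
G(y)&=y+(1-\lambda)^{-1/2}\,\E\,\tau(\sqrt\lambda X+\sqrt{1-\lambda}\,y).
\end{align*}
These fields are admissible. Since $\rho_X(X)+X-F(X)=\lambda^{-1/2}\E[e|X]$,
\begin{equation}\label{eq:r}
\E|\rho_X(X)+X-F(X)|^2\le2(1-\lambda)\ep.
\end{equation}

Put $T_X=\E[\nabla\tau(Z)|X]$, $T_Y=\E[\nabla\tau(Z)|Y]$, and $T=\E\nabla\tau(Z)$, so that $\nabla F(X)=\Id+T_X$. Applying \eqref{eq:ibp} in the variable $Y$ gives
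\[
\E[e\otimes\rho_Y(Y)|X]=\sqrt{1-\lambda}\,(\J(Y)+T_X).
\]
The normalization implies $\|\J(X)\|_{\mathrm{op}},\|\J(Y)\|_{\mathrm{op}}\le2$. Thus \eqref{eq:bessel}, used conditionally, and the symmetric argument yield
\[
\E\|\J(Y)+T_X\|^2\le4\lambda\ep,\qquad\E\|\J(X)+T_Y\|^2\le4(1-\lambda)\ep.
\]
Both $T_X$ and $T_Y$ have mean $T$, and $\Id=\frac12(\J(X)+\J(Y))$. Therefore
\begin{align*}
\E\|\nabla F(X)\|^2&=\E\|T_X-T\|^2+\|\Id+T\|^2\\
&\le\E\|T_X-T\|^2+\tfrac12\|\J(Y)+T\|^2+\tfrac12\|\J(X)+T\|^2\\
&\le4\lambda\ep+2(1-\lambda)\ep.
\end{align*}
Adding \eqref{eq:r} shows that $F$ has error $4\ep$. The same proof applies to $G$.

Finally, the vector in \eqref{eq:additive} equals $e-\E[e|X]-\E[e|Y]$. In the orthogonal decomposition $e=\E e+e_1(X)+e_2(Y)+e_{12}(X,Y)$, this is $e_{12}-\E e$. Its squared norm is therefore at most $\E|e|^2\le\ep/2$.
\end{proof}

The next lemma takes the place of the Poincar\'e inequality. Part (ii) is proved by duality along a Hamilton--Jacobi flow, in the manner of \cite{BGL}.

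\begin{lemma}\label{lem:compare}
Let $F$ have error $\eta$ for $X$, and put $A=F(X)$. Let $a$ be a separated map, and put $q=\E|A-a(X)|^2$. Then:
\begin{enumerate}
\item $W_2(\mu,\mu_a)\le\sqrt\eta+\sqrt q$;
\item $\Ent(\mu|\mu_a)\le\eta+q$;
\item if $\psi:\R^n\times\R^n\to[0,1]$ is Lipschitz, and $1$-Lipschitz in its first variable, then
\[
\|\psi(A,A+N)\|_2\le\|\psi(A,X)\|_2+3\sqrt\eta.
\]
\end{enumerate}
In particular,
\begin{equation}\label{eq:consequences}
\cE(X,a)\le5\eta+5q\qquad\text{and}\qquad\E\,m_F(A)\le9\eta.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=\nabla F(X)$ and $r=\rho_X(X)+X-A$, so that $\|r\|_2^2+\|K\|_2^2\le\eta$. Let $\beta=\beta(\alpha)$ be positive and $C^1$ on $[0,1)$ and continuous on $[0,1]$, with $\beta(1)=0$. Set
\[
X_\alpha=A+\alpha(X-A)+\beta N,\qquad V=r+\frac{1-\alpha}{\beta}KN.
\]
Note that $X_1=X$ and that $X-A$ is bounded. Since $N$ is independent of $X$,
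\begin{equation}\label{eq:V}
\E|V|^2=\|r\|_2^2+\frac{(1-\alpha)^2}{\beta^2}\|K\|_2^2.
\end{equation}

Let $\varphi(u,y)$ be smooth and bounded, with bounded derivatives. Below, $\varphi$ and its derivatives are evaluated at $(A,X_\alpha)$. We write $X-A=r-\rho_X(X)$ and apply \eqref{eq:ibp}, with $N$ fixed, to the components of $x\mapsto\nabla_y\varphi\big(F(x),F(x)+\alpha(x-F(x))+\beta N\big)$. This gives
\[
\E[(X-A)\cdot\nabla_y\varphi]=\E[r\cdot\nabla_y\varphi]+\alpha\,\E\Delta_y\varphi+\E\sum_{i,j}K_{ji}\,\partial_{y_i}\big(\partial_{u_j}\varphi+(1-\alpha)\partial_{y_j}\varphi\big).
\]
Conditionally on $X$, Gaussian integration by parts replaces $\partial_{y_i}$ by multiplication with $N_i/\beta$. We use this in the last sum, and also in the form $\E[N\cdot\nabla_y\varphi]=\beta\,\E\Delta_y\varphi$. For $\alpha\in[0,1)$ we obtain
\begin{equation}\label{eq:flow}
\frac{d}{d\alpha}\E\varphi(A,X_\alpha)=(\alpha+\beta\beta')\,\E\Delta_y\varphi+\E[V\cdot\nabla_y\varphi]+\frac1\beta\,\E[KN\cdot\nabla_u\varphi].
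\end{equation}

(i) Take $\beta^2=1-\alpha^2$, so that $\alpha+\beta\beta'=0$ and $X_0=A+N$. Applied to functions of $y$ alone, \eqref{eq:flow} says that the laws of $X_\alpha$ solve the continuity equation with velocity $v_\alpha(X_\alpha)=\E[V|X_\alpha]$. By \eqref{eq:V}, $\E|V|^2\le\eta$. So \eqref{eq:BB} shows that the law of $A+N$ is within $W_2$-distance $\sqrt\eta$ of $\mu$. It is within distance $\sqrt q$ of $\mu_a$, which is the law of $a(X)+N$.

(ii) Let $g\in C_c^\infty(\R^n)$, and for $s\in[0,1]$ let $w_s(y)=\log\E e^{g(y+\sqrt sN)}$. This function is smooth with bounded derivatives, and $\partial_sw=\frac12\Delta w+\frac12|\nabla w|^2$. Take
\[
\beta^2=(1-\alpha)\big(\alpha+\tfrac12\big),\qquad\Theta(\alpha)=\E\,w_{(1-\alpha)/2}(X_\alpha).
\]
Now $\alpha+\beta\beta'=\frac14$, so the Laplacians cancel. By \eqref{eq:flow} and \eqref{eq:V},
\[
\Theta'(\alpha)=\E[V\cdot\nabla w]-\tfrac14\E|\nabla w|^2\le\E|V|^2=\|r\|_2^2+\frac{1-\alpha}{\alpha+\frac12}\|K\|_2^2.
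\]
The last coefficient has integral $\frac32\log3-1<1$ over $[0,1]$. Hence
\[
\E g(X)=\Theta(1)\le\eta+\Theta(0)=\eta+\E\,w_{1/2}(A+N/\sqrt2).
\]
Two Gaussian measures with covariance $\frac12\Id$ and means $u,v$ have relative entropy $|u-v|^2$. So \eqref{eq:DV} gives
\[
\E\,w_{1/2}(u+N/\sqrt2)\le|u-v|^2+\log\E e^{w_{1/2}(v+N/\sqrt2)}=|u-v|^2+w_1(v).
\]
We take $u=A$ and $v=a(X)$, average, and apply Jensen's inequality. The result is
\[
\E g(X)\le\eta+q+\log\int e^g\,d\mu_a,
\]
and the supremum over $g$ proves (ii).

(iii) By mollification we may assume that $\psi$ is smooth with bounded derivatives. Take $\beta^2=1-\alpha^2$, $\varphi=\psi^2$, and $\Theta(\alpha)=\E\varphi(A,X_\alpha)$. One more Gaussian integration by parts turns \eqref{eq:flow} into
\[
\Theta'(\alpha)=\frac1\beta\,\E[\varphi\;r\cdot N]+\frac1{1+\alpha}\,\E[\varphi\,(KN\cdot N-\tr K)]+\frac1\beta\,\E[KN\cdot\nabla_u\varphi].
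\]
Because $0\le\psi\le1$ and $|\nabla_u\psi|\le1$, we have $\|\varphi\|_2\le\sqrt\Theta$ and $\|\nabla_u\varphi\|_2\le2\sqrt\Theta$. Moreover,
\[
\|r\cdot N\|_2=\|r\|_2,\qquad\|KN\|_2=\|K\|_2,\qquad\|KN\cdot N-\tr K\|_2\le\sqrt2\,\|K\|_2.
\]
It follows that
\[
|\Theta'|\le\frac{\sqrt\Theta}{\beta}\big(\|r\|_2+(2+\sqrt2)\|K\|_2\big)\le\frac{3.6}{\beta}\sqrt{\eta\,\Theta}.
\]
Since $\int_0^1\beta^{-1}d\alpha=\pi/2$, we conclude that $\sqrt{\Theta(0)}\le\sqrt{\Theta(1)}+0.9\pi\sqrt\eta$, which implies (iii).

The first bound in \eqref{eq:consequences} follows from (i), (ii), and $\|r+A-a(X)\|_2^2\le2\eta+2q$. The second is (iii) for $\psi(u,x)=\min\{1,|u-F(x)|\}$, since then $\psi(A,X)=0$.
\end{proof}

The separated sets are built by choosing first the points that are easiest to estimate.

\begin{lemma}\label{lem:round}
Let $m:\R^n\to[0,1]$ be Borel and let $\Lambda,R,\kappa>0$. Suppose that
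\[
|u-v|^2\le\Lambda\,(m(u)+m(v))\qquad\text{whenever }|u-v|<R.
\]
If $A$ is a random vector with $\E\,m(A)\le\kappa$, then there is an $R$-separated set $S$ such that $\E\dist(A,S)^2\le3\Lambda\kappa$.
\end{lemma}

\begin{proof}
Let $S_0=\emptyset$. For $k=1,\dots,\lceil1/\kappa\rceil$, let $S_k$ be a maximal $R$-separated subset of $\{m\le k\kappa\}$ containing $S_{k-1}$, and let $S$ be the last of these sets. Given $u\in\R^n$, take the least $k\ge1$ with $m(u)\le k\kappa$. By maximality there is $v\in S_k$ with $|u-v|<R$, and $m(v)\le k\kappa\le m(u)+\kappa$. Thus $\dist(u,S)^2\le\Lambda(2m(u)+\kappa)$. Now set $u=A$ and take expectations.
\end{proof}

A separated set $S$ is countable and locally finite. Breaking ties by an enumeration, we obtain a Borel nearest point map $\pi_S:\R^n\to S$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F,G,L$ be given by Lemma \ref{lem:fields}, and put
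\[
A=F(X),\qquad B=G(Y),\qquad D=\sqrt\lambda A+\sqrt{1-\lambda}\,B.
\]
By \eqref{eq:consequences}, $\E\,m_F(A)\le36\ep$. Lemma \ref{lem:lecam} with $t=R=1$ and Lemma \ref{lem:round} provide a $1$-separated set $S$ with $\E\dist(A,S)^2\le C\ep$. For $a=\pi_S\circ F$ we then have $\E|A-a(X)|^2\le C\ep$, and so $\cE(X,a)\le C\ep$ by \eqref{eq:consequences}. In the same way we find a $1$-separated map $b$ with $\E|B-b(Y)|^2\le C\ep$ and $\cE(Y,b)\le C\ep$.

To construct $c$, consider
\[
\Psi(u,x,v,y)=\min\big\{1,\big|\sqrt\lambda\,u+\sqrt{1-\lambda}\,v-L(\sqrt\lambda\,x+\sqrt{1-\lambda}\,y)\big|\big\}.
\]
It is Lipschitz, and $1$-Lipschitz in each of $u$ and $v$. We apply Lemma \ref{lem:compare}(iii) in the variables $(u,x)$, conditionally on $Y$, and then in the variables $(v,y)$, conditionally on $(X,N)$. With Minkowski's inequality and \eqref{eq:additive}, this gives
\[
\|\Psi(A,A+N,B,B+N')\|_2\le\|\Psi(A,X,B,Y)\|_2+12\sqrt\ep\le13\sqrt\ep.
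\]
The vector $\sqrt\lambda N+\sqrt{1-\lambda}\,N'$ is standard Gaussian and independent of $D$. So the last inequality says that
\begin{equation}\label{eq:sumrisk}
\E\,m_L(D)\le169\,\ep.
\end{equation}
By Lemmas \ref{lem:lecam} and \ref{lem:round}, there is a $1$-separated set $S'$ with $\E\dist(D,S')^2\le C\ep$. Let $c=\pi_{S'}\circ L$. Then
\[
|c(Z)-D|\le\dist(L(Z),S')+|L(Z)-D|\le\dist(D,S')+2|L(Z)-D|,
\]
and \eqref{eq:additive} gives $\E|c(Z)-D|^2\le C\ep$. Since $\sqrt\lambda\,a(X)+\sqrt{1-\lambda}\,b(Y)$ is within $C\sqrt\ep$ of $D$ in $L^2$, we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
The first inequality follows from Theorem \ref{thm:main} by letting $\ep$ decrease to $\delta_\lambda(X,Y)/(\lambda(1-\lambda))$. For the second, take $\tau(z)=c(z)-z$ in \eqref{eq:proj}. The vector on the left side of \eqref{eq:proj} becomes $\sqrt\lambda\,\xi_1+\sqrt{1-\lambda}\,\xi_2+\xi_3$, where
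\begin{gather*}
\xi_1=\rho_X(X)+X-a(X),\qquad\xi_2=\rho_Y(Y)+Y-b(Y),\\
\xi_3=\sqrt\lambda\,a(X)+\sqrt{1-\lambda}\,b(Y)-c(Z).
\end{gather*}
By the Cauchy--Schwarz inequality, its squared length is at most $2(|\xi_1|^2+|\xi_2|^2+|\xi_3|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
We keep the notation of the proof of Theorem \ref{thm:main}, and define
\[
m(u)=\E\,m_L\big(\sqrt\lambda\,u+\sqrt{1-\lambda}\,B\big).
\]
Since $A$ and $B$ are independent, \eqref{eq:sumrisk} reads $\E\,m(A)\le169\ep$. Apply Lemma \ref{lem:lecam} with $t=\lambda$ and $w=\sqrt{1-\lambda}\,B$, and average over $B$. This shows that $m$ satisfies the hypothesis of Lemma \ref{lem:round} with $\Lambda=\Lambda(\lambda,R)$. Hence there is an $R$-separated set $S$ with $\E\dist(A,S)^2\le507\,\Lambda(\lambda,R)\,\ep$. The theorem follows from \eqref{eq:consequences} with $a=\pi_S\circ F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
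The lower bound is Proposition \ref{prop:moment}. For the upper bound, fix $\theta\in(0,1)$ and put $R^2=8\theta\lambda^{-1}\log(1/\ep)$, with $\ep$ so small that $R\ge1$. The error terms below depend only on $\ep,\lambda,\theta$, and $M$. Theorem \ref{thm:sep} gives an $R$-separated map $a$ with
\[
\cE(X,a)\le\ep_1:=C\lambda^{-1}R^3\ep^{1-\theta}=o(R^{-4}).
\]
By \eqref{eq:ibp} and a cutoff, $\E[\rho_X(X)\cdot(X-\E X)]=-n$. Thus \eqref{eq:moment} means that $\E|\rho_X(X)+X-\E X|^2\le M$, and consequently $\|a(X)-\E X\|_2\le\sqrt M+\sqrt{\ep_1}$.

Let $p_s=\P(a(X)=s)$, and let $p=p_{s_0}$ be the largest of these weights. If $X'$ is an independent copy of $X$, then
\[
R^2\Big(1-\sum_sp_s^2\Big)\le\E|a(X)-a(X')|^2\le2M+o(1).
\]
Since $\sum p_s^2\le p$, this forces $p\to1$. Since $\sum p_s^2\le p^2+(1-p)^2$, it also gives $p(1-p)\le(M+o(1))R^{-2}$. By Pinsker's inequality,
\[
\dtv(\mu,\gamma_{s_0})\le\sqrt{\ep_1/2}+1-p\le\frac{M+o(1)}{R^2}.
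\]
Hence $\limsup_{\ep\to0}\omega(\ep)\log(1/\ep)\le\lambda M/(8\theta)$, uniformly in $n$. Now let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:costa}]
Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near the origin, and put $\chi_k(x)=\chi(x/k)$. The fields $F_k(x)=x+\chi_k(x)\rho_X(x)$ are admissible. Both $\rho_X$ and $\nabla\rho_X$ belong to $L^2(\mu)$, so by dominated convergence
\[
\rho_X+x-F_k\to0,\qquad\nabla F_k=\Id+\chi_k\nabla\rho_X+\rho_X\otimes\nabla\chi_k\to\Id+\nabla^2\log f
\]
in $L^2(\mu)$. Thus $F=F_k$ has error $2\ep$ for some $k$, and $\E\,m_F(F(X))\le18\ep$ by \eqref{eq:consequences}. Lemma \ref{lem:lecam} with $t=1$ and Lemma \ref{lem:round} give an $R$-separated set $S$ with $\E\dist(F(X),S)^2\le54\,\Lambda(1,R)\,\ep$. We conclude by \eqref{eq:consequences} with $a=\pi_S\circ F$.
\end{proof}

\appendix
\section{Sharpness of the Estimates}

Gaussian pairs show that the rate in Theorem \ref{thm:main} is optimal, even if arbitrary mixtures are allowed.

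\begin{proposition}\label{prop:linear}
For all $\lambda\in(0,1)$ and $\ep>0$, there is a normalized pair in some dimension such that $\delta_\lambda(X,Y)\le\lambda(1-\lambda)\ep$ and $\Ent(\mu|\nu*\gamma_0)\ge\ep/72$ for every probability measure $\nu$. If $\ep\le2$, the dimension may be taken to be one.
\end{proposition}

\begin{proof}
Write $\ep=8nt^2$ with $0<t\le\frac12$. Let $X=N/\sqrt{1+t}$ and $Y=N'/\sqrt{1-t}$. This pair is normalized, and
\[
\delta_\lambda(X,Y)=\frac{4\lambda(1-\lambda)nt^2}{1+(1-2\lambda)t}\le\lambda(1-\lambda)\ep.
\]
The function $\varphi(x)=-t|x|^2/2$ satisfies $\int e^\varphi d\gamma_s\le(1+t)^{-n/2}$ for every $s$. By \eqref{eq:DV},
\[
\Ent(\mu|\nu*\gamma_0)\ge\frac n2\Big(\log(1+t)-\frac t{1+t}\Big)=\frac n2\int_0^t\frac{s\,ds}{(1+s)^2}\ge\frac{nt^2}9.\qedhere
\]
\end{proof}

The other examples are mixtures of two Gaussians on the line. Let $p\in(0,\frac12]$ and $d>0$. Let $A=d$ with probability $p$, and $A=0$ otherwise. Identifying $\gamma_s$ with its density, we have
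\[
k(d):=\E\Var(A|A+N)=d^2\int\frac{p(1-p)\gamma_0\gamma_d}{p\gamma_d+(1-p)\gamma_0}\,dx\le\frac{d^2}4\int\sqrt{\gamma_0\gamma_d}\,dx=\frac{d^2}4e^{-d^2/8}.
\]
Also $k(d)\le1$ by \eqref{eq:mmse}. Put $\sigma^2=1-k(d)/2\in[\frac12,1]$, and
\begin{equation}\label{eq:twobump}
X=\sigma(A+N),\qquad Y=\sigma N'.
\end{equation}
By \eqref{eq:mmse}, this pair is normalized and
\begin{equation}\label{eq:twodeficit}
\delta_\lambda(X,Y)=\frac{k(\sqrt\lambda\,d)-\lambda k(d)}{\sigma^2}\le\lambda(1-\lambda)\ep_d,\qquad\ep_d:=\frac{d^2e^{-\lambda d^2/8}}{1-\lambda}.
\end{equation}

\begin{proposition}\label{prop:sep}
Fix $\lambda,\theta\in(0,1)$. As $R\to\infty$, there are normalized pairs on $\R$ with $\delta_\lambda(X,Y)\le e^{-(\theta\lambda/8+o(1))R^2}$ such that
\[
\dtv(\mu,\nu*\gamma_0)\ge\tfrac13-o(1)
\]
for every probability measure $\nu$ with $R$-separated support. In particular, the exponent $\lambda/8$ in Theorem \ref{thm:sep} is optimal.
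\end{proposition}

\begin{proof}
Take \eqref{eq:twobump} with $p=\frac12$ and $d=\sqrt\theta R$. The bound on the deficit is \eqref{eq:twodeficit}. Let
\[
\ell=R\min\big\{(1-\sqrt\theta)/2,\ \sqrt\theta/4\big\}.
\]
If both $0$ and $\sigma d$ were at distance less than $\ell$ from the support of $\nu$, that support would contain two distinct points less than $R$ apart. So one of the two, say $x_0$, is at distance at least $\ell$ from it. The interval $[x_0-1,x_0+1]$ has $\mu$-measure at least $\frac13$, and its $\nu*\gamma_0$-measure is at most $\Phi(1-\ell)=o(1)$. The last assertion follows from Pinsker's inequality.
\end{proof}

\begin{proposition}\label{prop:moment}
Fix $n\ge1$, $\lambda\in(0,1)$, and $M>0$. As $\ep\to0$, there are normalized pairs in $\R^n$ which satisfy \eqref{eq:moment} and $\delta_\lambda(X,Y)\le\lambda(1-\lambda)\ep$, and for which
\[
\inf_s\dtv(\mu,\gamma_s)\ge\frac{\lambda M-o(1)}{8\log(1/\ep)},\qquad\inf_sW_2(\mu,\gamma_s)\ge\sqrt{1+M}-1-o(1).
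\]
\end{proposition}

\begin{proof}
Appending independent standard Gaussian coordinates to $X$ and $Y$ preserves the hypotheses and the lower bounds, so we may assume $n=1$. Let $d$ be the large solution of $\ep_d=\ep$, so that $\lambda d^2/8\sim\log(1/\ep)$. Take \eqref{eq:twobump} with $p=M/d^2$. Since $\sigma\le1$ and $\I(X)=(1-k(d))/\sigma^2\le1$,
\[
\Var X+\I(X)-2\le\sigma^2\big(1+p(1-p)d^2\big)-1\le M.
\]
Moreover $\Var X\to1+M$. The bound on $W_2$ follows, because $W_2$ dominates the difference of the standard deviations.

If $s\le d/4$, the half-line $(d/2,\infty)$ has $\mu$-measure at least $(1-o(1))p$ and $\gamma_s$-measure at most $\Phi(-d/4)=o(p)$. If $s>d/4$, the half-line $(d/8,\infty)$ has $\mu$-measure $o(1)$ and $\gamma_s$-measure $1-o(1)$. In both cases $\dtv(\mu,\gamma_s)\ge(1-o(1))M/d^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

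\bibitem{BBN} K. Ball, F. Barthe, and A. Naor, \emph{Entropy jumps in the presence of a spectral gap}, Duke Math. J. \textbf{119} (2003), 41--63.

\bibitem{BN} K. Ball and V. H. Nguyen, \emph{Entropy jumps for isotropic log-concave random vectors and spectral gap}, Studia Math. \textbf{213} (2012), 81--96.

\bibitem{Bizeul} P. Bizeul, \emph{Entropy and information jump for log-concave vectors}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 487--493.

\bibitem{Blachman} N. M. Blachman, \emph{The convolution inequality for entropy powers}, IEEE Trans. Inform. Theory \textbf{11} (1965), 267--271.

\bibitem{BGL} S. G. Bobkov, I. Gentil, and M. Ledoux, \emph{Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl. \textbf{80} (2001), 669--696.

\bibitem{Brown} L. D. Brown, \emph{A proof of the central limit theorem motivated by the Cram\'er--Rao inequality}, Statistics and probability: essays in honor of C. R. Rao, North-Holland, 1982, pp. 141--148.

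\bibitem{Carlen} E. A. Carlen, \emph{Superadditivity of Fisher's information and logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{101} (1991), 194--211.

\bibitem{CS} E. A. Carlen and A. Soffer, \emph{Entropy production by block variable summation and central limit theorems}, Comm. Math. Phys. \textbf{140} (1991), 339--371.

\bibitem{Costa} M. H. M. Costa, \emph{A new entropy power inequality}, IEEE Trans. Inform. Theory \textbf{31} (1985), 751--760.

\bibitem{Courtade} T. A. Courtade, \emph{Entropy jumps for radially symmetric random vectors}, arXiv:1608.05430.

\bibitem{CFP} T. A. Courtade, M. Fathi, and A. Pananjady, \emph{Quantitative stability of the entropy power inequality}, IEEE Trans. Inform. Theory \textbf{64} (2018), 5691--5703.

\bibitem{EGK} N. El Fartass, L. Gavalakis, and I. Kontoyiannis, \emph{$L^1$ stability of the entropy power inequality in $\R^d$ without moment assumptions}, arXiv:2611.27790.

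\bibitem{ELS} R. Eldan, J. Lehec, and Y. Shenfeld, \emph{Stability of the logarithmic Sobolev inequality via the F\"ollmer process}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 2253--2269.

\bibitem{IK} E. Indrei and D. Kim, \emph{Deficit estimates for the logarithmic Sobolev inequality}, arXiv preprint, 2018.

\bibitem{Johnson} O. Johnson, \emph{Maximal correlation and the rate of Fisher information convergence in the central limit theorem}, arXiv:1905.11913.

\bibitem{JB} O. Johnson and A. Barron, \emph{Fisher information inequalities and the central limit theorem}, Probab. Theory Related Fields \textbf{129} (2004), 391--409.

\bibitem{LNP} M. Ledoux, I. Nourdin, and G. Peccati, \emph{Stein's method, logarithmic Sobolev and transport inequalities}, Geom. Funct. Anal. \textbf{25} (2015), 256--306.

\bibitem{Stam} A. J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control \textbf{2} (1959), 101--112.

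\bibitem{Tsybakov} A. B. Tsybakov, \emph{Introduction to nonparametric estimation}, Springer, New York, 2009.

\bibitem{Villani} C. Villani, \emph{A short proof of the ``concavity of entropy power''}, IEEE Trans. Inform. Theory \textbf{46} (2000), 1695--1696.

\bibitem{Zamir} R. Zamir, \emph{A proof of the Fisher information inequality via a data processing argument}, IEEE Trans. Inform. Theory \textbf{44} (1998), 1246--1250.

\end{thebibliography}

\end{document}
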